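\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Ancient Solutions with Bounded Curvature to the Curve Shortening Flow on Hyperbolic Surfaces and on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the closed embedded ancient solutions to the curve shortening flow whose geodesic curvature is bounded, with no assumption on length or convexity. We prove that on a closed surface of negative curvature, in particular on a compact quotient of the hyperbolic plane, they are the simple closed geodesics. On the round sphere, we prove that each of them is either a family of circles or has a rotation number in $\R/\Z$, which records how its strands are stacked as $t\to-\infty$. Moreover, every rotation number is attained by an eternal solution. These solutions are obtained from long simple geodesics of a hyperbolic four-punctured sphere, by means of a curvature estimate that does not depend on the length.
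\end{abstract}

\section{Introduction}

Let $M$ be a Riemannian surface. A smooth family of curves $X(\cdot,t)$ in $M$ moves by the {\it Curve Shortening Flow} (CSF) when
\begin{equation}\label{csf}
\frac{\partial X}{\partial t}=kN,
\end{equation}
where $N$ is a unit normal and $k$ is the corresponding geodesic curvature. A solution is {\it ancient} if it is defined for $t\in(-\infty,T)$, and {\it eternal} if it is defined for all $t\in\R$.

The simplest eternal solutions are the solitons, which move by isometries. They were described by Halldorsson \cite{Hal} on the plane and by Dos Reis and Tenenblat \cite{DT} on the sphere. On the hyperbolic plane they were described by Nunes da Silva and Tenenblat \cite{NT} and by Woolgar and Xie \cite{WX}. The solitons of the sphere and of the hyperbolic plane have bounded curvature, although their length is infinite in general. It is natural to ask which other solutions of bounded curvature have an infinite past.

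On the Euclidean plane, the convex ancient solutions were classified in \cite{DHS} and \cite{BLT}, and the embedded ones of finite entropy in \cite{CSSZ}. A closed embedded nonconvex example, modelled on a rotating soliton, was constructed in \cite{ZOKA}.

On curved surfaces much less is known. Bryan and Louie \cite{BL} proved that the convex closed embedded ancient solutions on the round sphere $\Sp$ are circles. Choi and Mantoulidis \cite{CM} replaced convexity by a bound on the length, and observed that on a closed hyperbolic surface such a bound leaves only the geodesics. They also record a conjecture of Huisken that some ancient solutions fill out $\Sp$, so that their hypothesis should be necessary. Recently, Goh and Lee \cite{GL} studied solutions of length $o(\sqrt{-t})$ on a class of warped products. In all these results the curve is close to a single closed geodesic at very negative times.

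In this paper, we drop every restriction on the length and assume only that the curvature is bounded. The curve may then consist of arbitrarily many nearly parallel strands. We show that negative curvature of $M$ still forces rigidity. On $\Sp$, a new invariant appears, and it takes a continuum of values. The difference comes from one fact. If $M$ has constant curvature $K$, the area of a disc cut off by a very narrow neck evolves approximately by $A'=KA-\pi$. This equation has a positive equilibrium only when $K>0$.

Our construction on $\Sp$ uses the two-point maximum principles introduced by Hamilton \cite{Ham} and Huisken \cite{Hui}. We use the arctangent barrier of Andrews and Bryan \cite{AB}, and its adaptation to the sphere by Bryan, Langford and Zhu \cite{BLZ}. Those estimates bound the distance between different strands from below, so they degenerate for long curves. The new ingredients are an area estimate that allows strands to be arbitrarily close (Proposition \ref{parea}), and its use to select the pairs of points on which a chord-arc estimate survives (Proposition \ref{pchord}).

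\section{Main Results}

Let $M$ be a closed oriented surface with Gaussian curvature $K$. We consider solutions $X:\mathbb{S}^1\times(-\infty,T)\to M$ of \eqref{csf} such that each $\Gamma_t=X(\mathbb{S}^1,t)$ is a simple closed curve. We denote its length by $L(t)$.

\begin{definition}
A closed embedded ancient solution has {\it bounded curvature} if there are $t_0<T$ and $\Lambda$ such that $|k|\le\Lambda$ for all $t\le t_0$.
\end{definition}

\begin{theorem}\label{t1}
If $K<0$, then every closed embedded ancient solution with bounded curvature on $M$ is a static simple closed geodesic.
\end{theorem}

Now let $\Gamma\subset\Sp$ be an oriented simple closed curve of length $L$, identified with $\R/L\Z$ by arc length. Let $\Omega^+$ and $\Omega^-$ be the discs on its left and on its right. For $x\in\Gamma$, consider the largest round disc in $\Omega^\pm$ that is tangent to $\Gamma$ at $x$. When it touches $\Gamma$ at exactly one other point, we call this point $j_\pm(x)$. The partially defined map
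$$F=j_-\circ j_+$$
crosses $\Omega^+$ and then $\Omega^-$. We call it the {\it crossing map} of $\Gamma$.

\begin{definition}
An ancient solution on $\Sp$ has {\it rotation number} $\xi\in\R/\Z$ if the crossing map $F_t$ of $\Gamma_t$ converges in measure to the rotation by $\xi$. That is, for every $\eta>0$, the proportion of the points $x\in\Gamma_t$ at which $F_t$ is defined and $(F_t(x)-x)/L(t)$ is within $\eta$ of $\xi$ tends to $1$ as $t\to-\infty$.
\end{definition}

The number $\xi$ does not depend on the orientation of the curve. It is invariant under time translations and rotations of $\Sp$, and it changes sign under reflections.

\begin{theorem}\label{t2}
Let $\Gamma_t$ be a closed embedded ancient solution with bounded curvature on $\Sp$. Then exactly one of the following holds.
\begin{itemize}
\item[i)] $\Gamma_t$ is a static great circle or a family of shrinking circles.
\item[ii)] There are $c,C>0$ such that $c|t|\le L(t)\le e^{C|t|}$ for all sufficiently negative $t$, and $\Gamma_t$ has a rotation number.
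\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
There is a constant $\Lambda$ with the following property. For every $\xi\in\R/\Z$ there is a closed embedded eternal solution on $\Sp$, with $|k|\le\Lambda$ at all times, which satisfies item ii) of Theorem \ref{t2} with rotation number $\xi$. It converges to a great circle as $t\to+\infty$.
\end{theorem}

In particular, $\Sp$ carries a continuum of closed embedded eternal solutions with a common curvature bound, no two of which differ by an isometry and a time translation.

\section{Proofs of the main results}

We will use the following known facts.
\begin{itemize}
\item We have $L'=-\int k^2ds$. A bound on $k$ gives bounds on all its derivatives after any positive time.
\item A simple closed curve on $\Sp$ stays simple under the CSF. It either shrinks to a point in finite time, or exists for all time and converges smoothly to a great circle \cite{Gage,Gray}.
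\item A closed embedded ancient solution of bounded length on $\Sp$ is a static great circle or a family of shrinking circles \cite[Corollary 1.3]{CM}.
\item Two complete solutions of \eqref{csf} in $M$ with bounded curvature and the same initial parametrized curve coincide \cite{CY}.
\end{itemize}
Unless we say otherwise, $C$ and $O(\cdot)$ refer to constants depending only on $M$ and $\Lambda$. The area of a set $E$ is denoted by $|E|$.

We first describe the small-scale shape of a simple closed curve $\Gamma$ with $|k|\le\Lambda$. If two arcs of $\Gamma$ pass within distance $w$ of each other, their tangent lines there differ by $O(\sqrt w)$, since otherwise the arcs would cross. Hence there is $r_0>0$ with the following property. Take normal coordinates at $x\in\Gamma$ with horizontal axis tangent to $\Gamma$. Then the arcs of $\Gamma$ that come within $r_0$ of $x$ are disjoint graphs over $[-10r_0,10r_0]$ with slope less than $1/100$. We call them the {\it strands} at $x$.

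Choose a side of $\Gamma$ at $x$. Let $r(x)$ be the largest length for which the normal segment from $x$ to that side realizes the distance to $\Gamma$. This is the radius of the largest disc on that side which is tangent at $x$. Fix $\delta_0$ much smaller than $r_0$ and $1/\Lambda$. If $r(x)\le\delta_0$, the disc touches each strand at most once. So it touches $\Gamma$ at exactly one further point $j(x)$, which lies on the next strand. Conversely, if another strand passes on that side within distance $w\le\delta_0$ of $x$, then $r(x)\le 2w$.

When $r(x)\le\delta_0$, we call the union of the two radii ending at $x$ and $j(x)$ a {\it tie}, of {\it radius} $r(x)$. A {\it $\delta$-tie} is a tie of radius at most $\delta$. A {\it rectangle} is a disc in the complement of the curve that is bounded by two ties and two arcs of the curve, its {\it sides}. Ties have the following elementary properties.

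\begin{itemize}
\item[(T1)] Distinct ties do not cross, because they consist of segments that minimize the distance to $\Gamma$. A tie of radius $r$ stays within distance $r$ of $\Gamma$, meets $\Gamma$ orthogonally, and has angle $\pi+O(\sqrt r)$ at its center.
\item[(T2)] By the implicit function theorem, $r$ and $j$ are smooth where $r<\delta_0$. Along a solution with $k$ and $k_s$ bounded, the tie at a fixed parameter value moves with bounded speed. As $x$ varies, the velocity of the center makes equal angles with the two radii, and therefore $|j'|=1+O(r)$.
\item[(T3)] The normal segments of length $\min(r,\delta_0)$ have disjoint interiors, and the normal exponential map has Jacobian at least $1/2$ on them. So $\int_\Gamma\min(r,\delta_0)\,ds\le2|M|$. In particular, for $\delta\le\delta_0$ the set $\{r\ge\delta\}$ has length at most $2|M|/\delta$.
\item[(T4)] Let $\delta\le\delta_0$. If a rectangle between two $\delta/2$-ties has a point $y$ with $r(y)\ge\delta$ on one of its sides, then its area exceeds $\delta^2/2$. Indeed, by (T1) it contains the disc of radius $\delta/2$ centered at distance $\delta$ along the normal at $y$.
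\end{itemize}

The next two lemmas show that a very narrow neck stays narrow for a long time.

\begin{lemma}\label{lcontact}
Let $a<0\le b$, and let $X_n$ be closed embedded solutions on $(a,b]$ with $|k|\le\Lambda$. Suppose that, at time $0$, the points $x_n$ and $y_n$ lie on different strands and their distance tends to zero. Parametrize $X_n$ in two ways, by arc length at time $0$ measured from $x_n$ and from $y_n$, in directions that agree in the limit. Then, along a subsequence, both parametrizations converge smoothly on compact subsets of $\R\times(a,b]$ to the same solution.
\end{lemma}

\begin{proof}
A subsequence gives two complete solutions $X^1,X^2$ with bounded curvature, tangent at $(0,0)$. Near any point of tangency they are graphs over a common axis, during a time interval of definite length. These graphs are limits of graphs that are disjoint or equal, so they are ordered. By the strong maximum principle, they coincide up to the time of tangency.

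Thus the set of parameters at which $X^1(\cdot,0)$ and $X^2(\cdot,0)$ agree to first order is open and closed, and $X^1(\cdot,0)=X^2(\cdot,0)$. A parametrization satisfying \eqref{csf} is determined by the moving curve and by its value at one time. Hence the same argument, repeated in steps of definite length, gives $X^1=X^2$ for $t<0$. For $t>0$ we apply \cite{CY}.
\end{proof}

\begin{lemma}\label{lpersist}
Let $\Gamma_t$ be a closed embedded ancient solution with $|k|\le\Lambda$ for $t\le t_0$.
\begin{itemize}
\item[i)] Given $s,\varepsilon>0$, there is $\delta>0$ such that $r(x,t_1)\le\delta$, with $t_1\le t_0$, implies $r(x,t)\le\varepsilon$ for $t\in[t_1-s,t_1]$. If $t_1+s\le t_0$, the same holds for $t\in[t_1,t_1+s]$.
\item[ii)] Let $P_t$ be a disc in the complement of $\Gamma_t$, bounded by $m\in\{1,2\}$ arcs of $\Gamma_t$ and $m$ $\varepsilon$-ties based at fixed parameter values. Then
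\begin{equation}\label{arealaw}
\frac{d}{dt}|P_t|=\int_{P_t}K\,dA-(2-m)\pi+O(\sqrt\varepsilon).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
{\it i)} Otherwise there are counterexamples with $r(x_n,t_n)\to0$. Apply Lemma \ref{lcontact} to $x_n$ and $y_n=j(x_n,t_n)$, after a time translation. The distance between the points with parameters $x_n$ and $y_n$ tends to zero uniformly on the time interval considered. Their distance along the curve changes by a bounded factor, so they remain on different strands. These strands cannot exchange sides. Hence $r(x_n,t)\to0$ uniformly, a contradiction.

{\it ii)} The arcs contribute $-\int k\,ds$ to the derivative, where $k$ is taken with respect to the inner normal. The ties contribute $O(\varepsilon)$ by (T2). The Gauss--Bonnet formula and (T1) give \eqref{arealaw}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
After scaling and translating time, we may assume that $K\le-1$ and $t_0=0$. If $\Gamma_t$ bounded a disc, its area would satisfy $A'\le-2\pi$ and would exceed $|M|$ at very negative times. So $\Gamma_t$ is essential.

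Its preimage $\widetilde\Gamma_t$ in the universal cover is a union of disjoint properly embedded {\it lines}. Each line is invariant under an infinite cyclic group and stays at finite distance from the axis of that group. Two distinct lines diverge at both ends, and no nontrivial deck transformation preserves both. We call the two sides of a line {\it half-planes}, and the components of the complement of $\widetilde\Gamma_t$ {\it regions}. Every region is unbounded.

\smallskip
{\it Step 1. Narrow ties cover a small area.}
A tie with both ends on the same line cuts off a disc, which we call a pocket. Two ties joining the same two lines bound a rectangle. Both kinds of disc embed in $M$. Indeed, two pockets that overlap are nested, which is impossible for a pocket and its image under a deck transformation $g\ne1$. If a rectangle overlaps its image under $g$, then a tie of one lies in the other. So $g$ preserves the pair of lines, $g^2$ preserves each of them, and $g=1$.

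Thus pockets and rectangles have area at most $|M|$ at all times. We follow them backwards on $[t-s,t]$, using Lemma \ref{lpersist}. For a pocket, \eqref{arealaw} gives $|P_{t-s}|\ge(\pi-C\sqrt\varepsilon)s$, which is impossible for large $s$ and small $\varepsilon$. Hence there is $\delta_1>0$ such that, for all $t\le0$, every $\delta_1$-tie joins two distinct lines.

For a rectangle, \eqref{arealaw} gives $|P_t|\le e^{-s}|M|+C\sqrt\varepsilon$. Hence, for all $t\le 0$, a rectangle between two $\delta$-ties has area at most $\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$.

For $\delta\le\delta_1$, the $\delta$-ties are disjoint essential arcs in the surface obtained by cutting $M$ along $\Gamma_t$. They fall into at most $3|\chi(M)|$ homotopy classes, and each class lies in the rectangle between its two extreme ties. So their union in $M$ has area at most $3|\chi(M)|\,\omega(\delta)$.

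\smallskip
{\it Step 2. Branching.}
We claim that there are $\delta>0$ and $R>2$ for which the following holds whenever $t\le0$ and $L(t)\ge R$.

\smallskip
{\it For every half-plane $H$ and every $p\in\partial H$, there is a point $z\in H$ with $\dist(z,p)\le1$ and $\dist(z,\widetilde\Gamma_t)=\delta$. Moreover, $H$ contains two disjoint half-planes whose boundaries pass within distance $R$ of $p$.}
\smallskip

Fix $h>0$ much smaller than $\delta_1$. Consecutive strands that meet the ball $B(p,h)$ are joined by a $\delta_1$-tie, so they belong to different lines. The half-planes above these strands are then strictly nested. Therefore $\partial H$ meets the ball in a single strand, and $|H\cap B(p,h)|\ge h^2$.

Choose $\delta\le h$ with $3|\chi(M)|\,\omega(\delta)<h^2$. Some point of $H\cap B(p,h)$ lies neither on $\widetilde\Gamma_t$ nor on a $\delta$-tie. Let $D\subset H$ be its region and let $y$ be a nearest point of $\widetilde\Gamma_t$. Then $r(y)>\delta$ on the side of $D$. We take for $z$ the point at distance $\delta$ along the normal at $y$.

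Choose $\delta_2\le\delta/2$ with $\omega(\delta_2)<\delta^2/2$, and put $R=2|M|/\delta_2+3$. Walk from $y$ along its line in both directions. By (T3), since $L(t)\ge R$, in each direction we meet a $\delta_2$-tie of $D$ within length $R-2$. By Step 1, these two ties end on lines different from the line of $y$. They also end on lines different from each other, since otherwise they would bound a rectangle that contradicts (T4).

So three boundary lines of $D$ pass within distance $R$ of $p$. The three half-planes beyond these lines are disjoint, and at most one of them meets the complement of $H$. This proves the claim.

\smallskip
{\it Step 3. A line stays at bounded distance from its axis.}
Let $u$ be the signed distance to the axis of a line, and let $\mu(t)$ be the maximum of $|u|$ on that line. Suppose that $\mu(t_i)\to\infty$ for some $t_i\to-\infty$. The generator of the cyclic group moves each point of the line by at most $L(t_i)$. Hence $L(t_i)\to\infty$, and Step 2 applies.

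We may assume that $u(p_i)=\mu(t_i)$ at a point $p_i$ of the line. One of its half-planes, $H_i$, is contained in $B_i=\{u\le\mu(t_i)\}$. Move this configuration by a deck transformation for each $i$, and pass to a subsequence, so that $p_i\to p$. We may also assume that the functions $u-\mu(t_i)$ converge locally uniformly to the Busemann function $b$ of a point $\zeta$ at infinity.

Fix a large integer $n$. Iterating Step 2 from $(H_i,p_i)$, we find $2^n$ distinct regions $D_l\subset H_i$ and points $z_l\in D_l$ with
$$\dist(z_l,\widetilde\Gamma_{t_i})=\delta,\qquad \dist(z_l,p_i)\le nR+1 .$$
Cover $M$ by $N_0$ balls of diameter less than $\delta$. At least $2^n/N_0$ of the points $z_l$ project to the same ball, and we may assume that $z_1$ is one of them. For each of them there is a deck transformation $g_l$ with $\dist(g_lz_1,z_l)<\delta$. Then $g_lD_1=D_l$. So the $g_l$ are distinct, they move $p$ by at most $3nR$, and
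$$D_l\subset B_i\cap g_lB_i .$$

Only finitely many deck transformations $g$ move $p$ by at most $3nR$. For those with $g\zeta\ne\zeta$, the intersection of the horoball $\{b\le1\}$ with its image under $g$ is compact. Take a circle about $p$ that encloses these compact sets and the ball $B(p,nR+2)$. For large $i$, this circle misses $B_i\cap gB_i$ for each such $g$. Since $D_l$ is connected and unbounded, it meets the circle. Therefore every $g_l$ fixes $\zeta$.

The stabilizer of $\zeta$ in $\pi_1(M)$ is trivial or infinite cyclic. So at most $Cn$ of its elements move $p$ by at most $3nR$. This gives $2^n/N_0\le Cn$, which is false for large $n$. Hence $\mu$ is bounded on $(-\infty,0]$.

\smallskip
{\it Step 4.} Since $K\le-1$, the level curves of $u$ curve towards the axis with curvature at least $\tanh|u|$. The maximum principle gives $\sinh\mu(t)\le e^{t'-t}\sinh\mu(t')$ for $t'<t$. Letting $t'\to-\infty$, we get $\mu\equiv0$. So $\Gamma_t$ is a static geodesic. \hfill$\square$

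\medskip
From now on $M=\Sp$. We write $r_\pm$ and $j_\pm$ for the functions $r$ and $j$ of the side $\Omega^\pm$. Where $r_\pm<\delta_0$, the map $j_\pm$ is an involution that reverses the orientation of $\Gamma$.

\begin{definition}
A family $\mathcal F$ of simple closed curves in $\Sp$ is {\it tame} if its curves have a common curvature bound and, for every $\eta>0$, there is $\delta>0$ such that each $\delta$-tie of a curve of $\mathcal F$ divides its side into two discs with areas within $\eta$ of $\pi$.
\end{definition}

For a tame family, we fix a value $\delta_*<\delta_0$ corresponding to $\eta=\pi/8$. In the next two lemmas, constants depend on $\mathcal F$, and $\|\cdot\|$ is the distance to $0$ in $\R/L\Z$. We first show that $j_\pm$ are nearly reflections.

\begin{lemma}\label{lneck}
Let $\mathcal F$ be tame. There is $C_*$ such that each $\Gamma\in\mathcal F$ with $L\ge C_*$ has points $c_\pm\in\R/L\Z$, depending continuously on $\Gamma$, with the following properties.
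\begin{itemize}
\item[i)] If $r_\pm(x)\le\delta_*$, then $\|x+j_\pm(x)-c_\pm\|\le C_*$.
\item[ii)] For each $\delta\le\delta_*$ there is $C_\delta$ such that $\|2x-c_\pm\|\ge C_\delta$ implies $r_\pm(x)\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We fix one side and drop the signs.

{\it i)} Two distinct $\delta_*$-ties, at $x$ and $x'$, bound a rectangle of area at most $\pi/4$. Up to sign, $(x+j(x))-(x'+j(x'))$ is the difference between the lengths of its two sides, modulo $L$. A $\delta_*$-tie inside the rectangle cannot have both ends on the same side, since it would cut off too small an area. So $j$ is a bijection between the subsets $\{r\le\delta_*\}$ of the two sides. By (T2) and (T3), the lengths of these subsets differ by at most $C\int\min(r,\delta_0)\,ds\le C$. By (T3), their complements have bounded length.

Thus $x+j(x)$ has bounded oscillation on $\{r\le\delta_*\}$. When $L$ is large, the integral
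$$\int_\Gamma\max(\delta_*-r(x),0)\,e^{2\pi i(x+j(x))/L}\,dx$$
is therefore nonzero. We define $2\pi c/L$ to be its argument. Then $c$ is continuous in $\Gamma$ and satisfies {\it i)}.

{\it ii)} By tameness, we can choose $\delta'\le\delta/2$ so that rectangles between $\delta'$-ties have area less than $\delta^2/2$. The statement is empty if $L<2C_\delta$, so by (T3) we may assume that $\delta'$-ties exist. Take two of them that bound a rectangle of maximal area. By (T4), $r\le\delta$ on its sides. By maximality, $r>\delta'$ inside the two remaining arcs of $\Gamma$, so their lengths are at most $C/\delta'$. The ends of each of these arcs have the form $x_0$, $j(x_0)$. By {\it i)}, $\|2x-c\|\le C_*+C/\delta'$ on them.
\end{proof}

For such a curve we put
$$\xi(\Gamma)=\frac{c_--c_+}{L}\in\R/\Z .$$
By Lemma \ref{lneck}, (T2) and (T3), outside a set of bounded length the crossing map is defined and satisfies
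\begin{equation}\label{Frot}
\|F(x)-x-\xi(\Gamma)L\|\le2C_* .
\end{equation}
The key point is that $\xi(\Gamma)$ cannot drift while the curve is long.

\begin{lemma}\label{ldrift}
Let $\mathcal F$ be tame. For each integer $q\ge1$ there is $L_q$ such that, along any smooth path of curves in $\mathcal F$ of length at least $L_q$, a continuous real lift of $\xi(\Gamma)$ varies by at most $2/q$.
\end{lemma}

\begin{proof}
Let $\eta=1/(10q^2)$. If the conclusion fails, there are an integer $p$ and a subpath along which $\xi$ stays in $[p/q-\eta,\,p/q+\eta]$ and goes from one end of this interval to the other. Along the subpath, choose $x_0$ continuously with $2x_0=c_++L/(2q)$. For $0\le m<2q$, we define
$$x_{m+1}=j_+(x_m)\ \text{ if $m$ is even},\qquad x_{m+1}=j_-(x_m)\ \text{ if $m$ is odd}.$$

Let $\delta=\min(\delta_*,r_0/(4q))$. We check by induction that all these steps are made along $\delta$-ties. If the first $m$ steps are, Lemma \ref{lneck} {\it i)} gives
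$$\|2x_m-c_\pm\|\ \ge\ \Big\|L\Big(\frac1{2q}+m\xi\Big)\Big\|-4qC_*\ \ge\ \frac{3L}{10q}-4qC_* ,$$
where the sign is $+$ for even $m$ and $-$ for odd $m$. This exceeds $C_\delta$ when $L_q$ is large, so Lemma \ref{lneck} {\it ii)} applies to the next step.

Hence $x_{2q}$ depends continuously on the curve, and
$$x_{2q}-x_0\equiv L(q\xi-p)+O(qC_*)\pmod L .$$
The term $L(q\xi-p)$ has absolute value at most $L/(10q)$, and takes the values $\pm L/(10q)$ at the two ends of the subpath. If $L_q$ is large, it follows that $x_{2q}=x_0$ for some curve of the subpath. However, $x_0,x_1,\dots,x_{2q}$ lie on consecutive strands at $x_0$, each one above the previous one. This is a contradiction.
\end{proof}

\begin{lemma}\label{lgap}
There is $c_0>0$ with the following property. Let $I\subset\Sp$ be an embedded arc or closed curve of length at least $7$ with $\int_Ik^2ds\le c_0$. Then $I$ lies within $1/100$ of a great circle, and makes an angle less than $1/100$ with the parallels of that circle. In particular, every simple closed curve of length at least $7$ has $\int k^2ds>c_0$.
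\end{lemma}

\begin{proof}
Suppose that $\int_{I_n}k^2ds\to0$. Each subarc of length $7$ is then uniformly $C^1$-close to a parametrized great circle, which it covers entirely. Distinct great circles cross transversally, and $I_n$ is embedded. So, along a subsequence, all these subarcs approach the same great circle. This proves the first statement. A simple closed curve as in that statement winds once around the great circle, so its length is less than $7$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
If $L(t)$ is bounded, item {\it i)} holds by \cite{CM}. Otherwise $L(t)\to\infty$ as $t\to-\infty$. For very negative $t$, Lemma \ref{lgap} gives $-\Lambda^2L\le L'\le-c_0$, and the length bounds follow.

We claim that $\{\Gamma_t:t\le t_0\}$ is tame. Given $\eta$, choose $s$ large and $\varepsilon$ small, and take $\delta$ from Lemma \ref{lpersist}. Let $a(t)$ be the area of either disc cut off by a $\delta$-tie at a time $t\le t_0-s$. On $[t,t+s]$ we have $a'=a-\pi+O(\sqrt\varepsilon)$ and $0<a<4\pi$. Therefore
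$$|a(t)-\pi|\le4\pi e^{-s}+C\sqrt\varepsilon\le\eta .$$
After decreasing $\delta$, there are no $\delta$-ties during the compact interval $[t_0-s,t_0]$. This proves the claim.

By Lemma \ref{ldrift}, $\xi(\Gamma_t)$ converges as $t\to-\infty$. By \eqref{Frot}, its limit is the rotation number. \hfill$\square$

\medskip
To prove Theorem \ref{t3}, we will find a tame family that is invariant under the flow and contains long curves with all possible values of $\xi$.

We say that a simple closed curve is {\it bisecting} if $|\Omega^+|=2\pi$. Since $|\Omega^+|'=|\Omega^+|-2\pi$, this property is preserved by the flow. Hence the solution starting from such a curve exists for all $t\ge0$.

Let $x,y$ be non-antipodal points of a bisecting curve $\Gamma$. Let $\sigma$ be the shortest geodesic segment between them, and let $d$ be its length. We denote by $A(x,y)$ the algebraic area enclosed by a path in $\Gamma$ from $x$ to $y$ followed by $\sigma$. It is well defined modulo $2\pi$, and $A(x,y)=A(x,z)+A(z,y)$ for $z\in\sigma\cap\Gamma$. We call $\sigma$ a {\it crosscut} if its interior misses $\Gamma$. In that case it divides one side of $\Gamma$ into two discs, whose areas are congruent to $\pm A(x,y)$.

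\begin{proposition}\label{parea}
Let $0<\lambda\le1/10$. If a bisecting curve satisfies
\begin{equation}\label{E1}
\lambda\,|\sin A(x,y)|\le\tan(d/2)\qquad\text{for all non-antipodal }x,y,
\end{equation}
then its evolution satisfies \eqref{E1} for all $t>0$.
\end{proposition}

\begin{proof}
Put $\tau=\tan(d/2)$. The quotient $|\sin A|/\tau$ extends continuously by zero to the antipodal pairs, and also to the diagonal, near which $A=O(d^3)$. Suppose that the conclusion fails. After decreasing $\lambda$ slightly, we find a first time $t>0$ at which equality holds in \eqref{E1} for some $x\ne y$.

The function $|\sin|$ is subadditive, and $\tan(d/2)$ is strictly superadditive. So $\sigma$ contains no other point of $\Gamma_t$, and it is a crosscut. Let $A$ now denote the area of the smaller disc that it cuts off. Then $A\in(0,\pi)$ and $\tau=\lambda\sin A$.

Let $\alpha,\beta\in[0,\pi]$ be the interior angles of this disc at $x$ and $y$. Let $k_1,k_2$ be the curvatures of $\Gamma_t$ at these points with respect to the inner normal. Let $\partial_1,\partial_2$ be the arc length derivatives that move $x$ and $y$ so as to lengthen the boundary arc of the disc. Then
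$$\partial_1d=\cos\alpha,\qquad\partial_2d=\cos\beta,\qquad\partial_1A=\tau\sin\alpha,\qquad\partial_2A=\tau\sin\beta .$$
The function $Z=\tau-\lambda\sin A$ has a minimum at $(x,y)$, which gives $\cot\alpha=\cot\beta=\lambda\cos A\sin d$. Thus $\alpha=\beta=\frac\pi2-\theta$ with $|\theta|\le2\lambda\tau$.

Let $\D=\partial_1+\partial_2$. The Jacobi field along $\sigma$ with value $\sin\alpha$ at both ends has derivative $\tau\sin\alpha$ at $x$. Hence
$$\D\alpha=k_1+\tau\sin\alpha,\qquad\D\beta=k_2+\tau\sin\alpha .$$
By Gauss--Bonnet, the boundary arc of the disc has total curvature $2\alpha-A$. So
$$\partial_td=-(k_1+k_2)\sin\alpha,\qquad\partial_tA=A-2\alpha+(k_1+k_2)\,\tau\cos\alpha .$$
Combining these formulas, we obtain
$$(\partial_t-\D^2)d=2\tau\sin^2\alpha,\qquad(\partial_t-\D^2)A=A-2\alpha-(1+2\tau^2)\sin2\alpha .$$
Since $\D d=2\cos\alpha$, $\D A=2\tau\sin\alpha$ and $\lambda\sin A=\tau$, it follows that
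\begin{align*}
(\partial_t-\D^2)Z={}&\tau(1+\tau^2)(1-3\sin^2\theta)-4\tau^3\cos^2\theta\\
&+\lambda\cos A\,\big[\pi-A+(\sin2\theta-2\theta)+2\tau^2\sin2\theta\big].
\end{align*}
As $|\theta|\le2\lambda\tau$ and $\tau\le\lambda\le1/10$, the first term is at least $\tau$, and
$$(\partial_t-\D^2)Z\ge\tau+\lambda(\pi-A)\cos A-5\tau^3=\lambda(\sin B-B\cos B)-5\lambda^3\sin^3B,$$
where $B=\pi-A\in(0,\pi)$. Finally,
$$\sin B-B\cos B=\int_0^Bv\sin v\,dv\ge\int_0^B\sin^2v\cos v\,dv=\tfrac13\sin^3B .$$
Hence $(\partial_t-\D^2)Z>0$. This is impossible at the first zero of $Z$.
\end{proof}

We use \eqref{E1} to tell apart the pairs of points that are close along the curve from those that are close because two strands are. Fix $d_0\le\lambda/10$. Let $\Gamma$ be a bisecting curve satisfying \eqref{E1}, and let $x,y\in\Gamma$ have $d\le d_0$.

The set $\sigma\setminus\Gamma$ is a union of at most countably many crosscuts, whose lengths $d_i$ satisfy $\sum d_i\le d$. By \eqref{E1}, the $i$-th crosscut cuts off areas within $d_i/\lambda$ of $\pi\Z$. A component of $\Sp\setminus(\Gamma\cup\sigma)$ is obtained from $\Omega^\pm$ by removing disjoint discs, one for each crosscut on its boundary. So its area is within $\sum d_i/\lambda$ of $\pi\Z$, the sum being over those crosscuts. We call a component {\it large} if its area is at least $\pi/2$. Each crosscut borders two components, so
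\begin{equation}\label{small}
\text{the components that are not large have total area at most }2d_0/\lambda\le1/5 .
\end{equation}

A {\it marking} for $(x,y)$ is a finite set $P$ that is contained in the union of the large components and meets each of them. Whether a loop in $\Gamma\cup\sigma$ is contractible in $\Sp\setminus P$ does not depend on the marking. Indeed, two points of one component can be joined by an arc that misses the loop, and lengthening a puncture to an arc does not change the homotopy type of the complement.

\begin{definition}
The pair $(x,y)$ is {\it admissible} if some path in $\Gamma$ from $x$ to $y$, followed by $\sigma$, is contractible in $\Sp\setminus P$. Since $P$ meets both sides of $\Gamma$, this path is unique up to homotopy in $\Gamma$. We take it without backtracking and denote its length by $\ell(x,y)$.
\end{definition}

\begin{lemma}\label{ladm}
Let $\Gamma_t$ be a smooth family of bisecting curves satisfying \eqref{E1}.
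\begin{itemize}
\item[i)] The admissible triples $(x,y,t)$ form an open and closed subset of $\{d\le d_0\}$. It contains the diagonal, and on it the associated path varies continuously.
\item[ii)] If $z\in\sigma\cap\Gamma_t$, then a marking for $(x,y)$ is also a marking for $(x,z)$ and for $(z,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a triple and a marking $P$. In each large component, choose a compact connected set that contains the marked points of that component and nearly all of its area. By \eqref{small}, we can arrange that each of these sets has area greater than $\pi/2$, and that together they miss an area less than $\pi/2$.

These sets are disjoint from $\Gamma\cup\sigma$ for all nearby triples, and also when $\sigma$ is replaced by a subsegment. In both cases each of them lies in a large component, and there is no room for another large component. So $P$ is still a marking. This gives {\it ii)}. It also gives {\it i)}, since the loops of nearby triples are homotopic in $\Sp\setminus P$.
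\end{proof}

Let $\rho=2\sin(d/2)$ be the distance between $x$ and $y$ in $\R^3$. Fix $0<\varepsilon\le d_0/2$. We denote by $\mathcal C=\mathcal C(\lambda,d_0,\varepsilon)$ the family of the bisecting curves that satisfy \eqref{E1} and
\begin{equation}\label{E2}
\rho\ge\varepsilon\arctan(\ell/\varepsilon)\qquad\text{for all admissible pairs.}
\end{equation}

\begin{proposition}\label{pchord}
The family $\mathcal C$ is invariant under the CSF and tame. Its curves satisfy $1+k^2\le8/\varepsilon^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{parea}, to prove invariance we only need to consider \eqref{E2}. For $0<c<1$, put
$$\psi(\ell)=c\,\varepsilon\arctan(\ell/\varepsilon),\qquad Z=\rho-\psi(\ell).$$
On a compact time interval, the admissible triples form a compact set by Lemma \ref{ladm}. We have $Z>0$ when $\ell>0$ is small, when $d=d_0$, and when $t=0$ and $\ell>0$. Suppose that $Z$ vanishes at some triple with $\ell>0$, and consider the first time at which this happens. We may assume that the associated path runs from $x$ to $y$ in the positive direction.

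Let $P$ be a marking. In the universal cover of $\Sp\setminus P$, the curve lifts to a properly embedded line $\widetilde\Gamma$, and $\sigma$ lifts to an arc $\widetilde\sigma$ with both ends on $\widetilde\Gamma$. We claim that the interior of $\widetilde\sigma$ misses $\widetilde\Gamma$.

Otherwise, by Lemma \ref{ladm} {\it ii)}, a point $z$ of $\sigma$ gives admissible pairs $(x,z)$ and $(z,y)$, with lengths $\ell_1,\ell_2>0$ and $\ell\le\ell_1+\ell_2$. The function $G=2\arcsin(\psi/2)$ is increasing and $G(0)=0$. It is strictly concave, because
$$-\psi''=\frac{2c\,\ell/\varepsilon^2}{(1+\ell^2/\varepsilon^2)^2}>\frac{\psi\,\psi'^2}{4-\psi^2}\qquad(\ell>0).$$
Therefore $d(x,y)=d(x,z)+d(z,y)\ge G(\ell_1)+G(\ell_2)>G(\ell)$. This contradicts $Z=0$ and proves the claim. Hence $\widetilde\sigma$ lies on one side of $\widetilde\Gamma$.

The computation is now the one in \cite{AB,BLZ}. Let $T_x,T_y\in\R^3$ be the unit tangents, and let $w$ be the unit vector from $x$ to $y$. At the minimum of $Z$ we have $\langle w,T_x\rangle=\langle w,T_y\rangle=\psi'=:\cos\theta$. So $T_x$ and $T_y$ have equal components along $\sigma$. Their components normal to the plane of $\sigma$ are opposite, because $\sigma$ leaves the curve on the same side at both ends. Thus $T_x+T_y=2\cos\theta\,w$, and the angle between $T_x$ and $T_y$ is $2\theta$.

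The curvature of $\Gamma_t$ in $\R^3$ is $\sqrt{1+k^2}$. By the Cauchy--Schwarz inequality along the associated path,
$$-\partial_t\ell=\int k^2ds\ge\frac{4\theta^2}{\ell}-\ell .$$
Let $\D=\partial_y-\partial_x$, with respect to arc length. In $\R^3$ the flow reads $X_t=X_{ss}+X$. Since $T_x+T_y$ is parallel to $w$, this gives $(\partial_t-\D^2)\rho=\rho=\psi$. Hence
$$(\partial_t-\D^2)Z\ge(\psi-\ell\psi')+4\Big(\frac{\psi'\theta^2}{\ell}+\psi''\Big).$$
The first term is positive by concavity. The second is nonnegative, since $\theta^2\ge2(1-\psi')\ge2\ell^2/(\varepsilon^2+\ell^2)=-\ell\psi''/\psi'$. This is impossible at the first zero of $Z$. Letting $c\to1$, we obtain the invariance of $\mathcal C$.

Near the diagonal, $\rho=\ell-(1+k^2)\ell^3/24+o(\ell^3)$, while the right side of \eqref{E2} is $\ell-\ell^3/(3\varepsilon^2)+o(\ell^3)$. This gives the curvature bound.

Finally, consider a $\delta$-tie at $x$. The segment from $x$ to $j(x)$ is a crosscut, and it cuts off the same areas as the tie up to $O(\delta^2)$. By \eqref{E1}, these areas are within $2\delta/\lambda$ of $\pi\Z$. If one of them were close to $0$, the corresponding disc would contain no marked point, and $(x,j(x))$ would be admissible. Then $\ell\ge r_0$, since the two points lie on different strands. This contradicts \eqref{E2} when $\delta$ is small. So both areas are close to $\pi$, and $\mathcal C$ is tame.
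\end{proof}

It remains to find long curves in $\mathcal C$. We use the fact that a hyperbolic four-punctured sphere has area $4\pi$, the same as $\Sp$.

\begin{lemma}\label{linit}
There are $\lambda,d_0,\varepsilon$ such that, for all coprime integers $0<p<q$, the family $\mathcal C(\lambda,d_0,\varepsilon)$ contains a curve $\Gamma^{p/q}$ with the following property. As $\min(p,q-p)\to\infty$, its length tends to infinity and $\xi(\Gamma^{p/q})-p/q\to0$ in $\R/\Z$.
\end{lemma}

\begin{proof}
Fix a complete hyperbolic four-punctured sphere $Y$ of finite area. In this proof, constants may depend on $Y$ and on the identification below. All simple closed geodesics of $Y$ lie in a fixed compact set \cite[Section 4.4]{Bus}. Away from this set, remove four horocyclic cusps of the same small area $a$, and call the remainder $Y_0$. Glue in four caps of area $a$. By Moser's theorem \cite{Mos}, the resulting sphere can be identified with $\Sp$ by an area-preserving diffeomorphism.

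Each simple closed geodesic of $Y$ becomes a curve $\Gamma\subset\Sp$. It is bisecting, because it divides $Y$ into two pairs of pants of area $2\pi$. These curves have uniformly bounded curvature in the round metric, and they stay at a definite distance from the caps.

\smallskip
{\it Inequality \eqref{E1}.} The hyperbolic holonomy of a loop in $Y_0$ is the rotation by minus its algebraic area in $\Sp$, modulo $2\pi$. For loops that bound in $Y_0$, this is the Gauss--Bonnet formula. It also holds for the four boundary horocycles, since each has total curvature $a$.

Let $x,y\in\Gamma$ be at a small distance $d$. Replacing $\sigma$ by the short hyperbolic segment changes $A$ by $O(d^2)$. The tangent line of $\Gamma$ is parallel along $\Gamma$ in the hyperbolic metric. Two disjoint or equal geodesics of the hyperbolic plane that pass within distance $d$ have directions differing there by $O(d)$. So the holonomy of the loop preserves a line up to $O(d)$, and $|\sin A|\le Cd$. This gives \eqref{E1} for all pairs, with a fixed small $\lambda$.

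\smallskip
{\it Inequality \eqref{E2}.} Take $d_0$ so small that $\sigma\subset Y_0$ whenever $d\le d_0$, and that $2d_0/\lambda<a$. By \eqref{small}, each cap lies in a large component. So there is a marking that contains the centers of the caps, and the loop of an admissible pair is contractible in $Y$.

In the hyperbolic plane, the two points then lie on one geodesic and are joined by a path of length $O(d)$. Hence $\ell\le Cd$. After decreasing $d_0$, the curvature bound gives $\rho\ge\ell-C\ell^3\ge0.9\,\ell$. This implies \eqref{E2} for a fixed small $\varepsilon$.

\smallskip
{\it The value of $\xi$.} Topologically, $Y$ is the quotient of the torus $\R^2/\Z^2$ by $\pm1$, with the four fixed points removed. Let $\beta$ be the geodesic in the class of a horizontal line. Let $\Gamma$ be the geodesic in the class of a line of direction $(m,q)$, where $m$ is prime to $q$. Both the two geodesics and the two straight curves are in minimal position, with $2q$ crossings. Any two realizations in minimal position of the same pair of classes are ambient isotopic \cite[Lemma 2.9]{FM}. So we can read the order of the crossings from the straight model.

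Let $x_i$, $i\in\Z/q\Z$, be the successive points at which $\beta$ enters $\Omega^+$. On the torus they are equally spaced on a horizontal circle, and the line visits them in steps of $\pm m$, with a sign that does not depend on $m$. So, among these $q$ points, $x_{i+1}$ comes $\pm m^{-1}\bmod q$ places after $x_i$ along $\Gamma$. We choose $m$ so that this number is $p$, and call the resulting curve $\Gamma^{p/q}$.

Let $s_i\in(0,L)$ be the length of the positive arc of $\Gamma$ from $x_i$ to $x_{i+1}$. These arcs cover $\Gamma$ exactly $p$ times, so
\begin{equation}\label{sum}
\sum_i s_i=pL .
\end{equation}
An arc of $\Gamma$ between two crossings with $\beta$ has length at least some $c>0$, because $\beta$ has a collar. Thus $s_i\ge cp$ and $L-s_i\ge c(q-p)$.

The curve $\beta$ is fixed, so all but boundedly many of the $2q$ arcs of $\beta\setminus\Gamma$ are shorter than $\delta_*/2$. Such an arc joins two adjacent strands, since $\beta$ and $\Gamma$ form no bigon. If it starts at $x$, it ends within bounded arc length of $j_\pm(x)$. By Lemma \ref{lneck} {\it i)}, all but boundedly many $i$ satisfy
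$$s_i\equiv\xi(\Gamma)L+O(1)\pmod L .$$
When $\min(p,q-p)$ is large, the $s_i$ are far from $0$ and from $L$. So this congruence is an equality if we represent $\xi(\Gamma)$ in $(0,1)$. Then \eqref{sum} gives $\xi(\Gamma)=p/q+O(1/L+1/q)$, and $L\ge cq$.
\end{proof}

We can now prove the last of our main results.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.}
Fix $\mathcal C$ as in Lemma \ref{linit}, and let $\Lambda=\sqrt8/\varepsilon$. Given $\xi$, choose reduced fractions $p_n/q_n\in(0,1)$ that converge to $\xi$ in $\R/\Z$, with $\min(p_n,q_n-p_n)\to\infty$. By Proposition \ref{pchord}, the solution starting from $\Gamma^{p_n/q_n}$ stays in $\mathcal C$ and has $|k|\le\Lambda$. Its length tends to $2\pi$.

Translate time so that the length equals $7$ at $t=0$. We obtain solutions $\Gamma^n_t$, $t\ge-T_n$. By the curvature bound and Lemma \ref{lgap},
\begin{equation}\label{len}
7+c_0|t|\le L_n(t)\le7e^{\Lambda^2|t|}\qquad\text{for }-T_n\le t\le0 .
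\end{equation}
The initial lengths tend to infinity, so $T_n\to\infty$. Parametrize the solutions by arc length at $t=0$. A subsequence converges smoothly, on compact time intervals, to an eternal solution $\Gamma_t$ of closed immersed curves. It has $|k|\le\Lambda$ and satisfies \eqref{len} for all $t\le0$.

We claim that $\Gamma_t$ is embedded. Suppose that two distinct points $x,y$ have the same image at a time $t_1$. By Lemma \ref{lcontact}, with arc length at time $t_1$ as parameter, we have $X(x+v,t)=X(y\pm v,t)$ for all $v$ and all $t\ge t_1$. The minus sign is impossible for an immersion. So, for $t\ge\max(t_1,0)$, the solution is a multiple cover of a closed curve of length at most $7/2$. Such a curve lies in an open hemisphere. By comparison with shrinking circles, its evolution cannot exist for all time. This proves the claim. By \cite{Gage,Gray}, $\Gamma_t$ converges to a great circle as $t\to+\infty$.

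It remains to find the rotation number. The curves $\Gamma_t$ are embedded smooth limits of curves of $\mathcal C$, so the family obtained by adding them to $\mathcal C$ is still tame. Given $q$, let $t$ be so negative that $7+c_0|t|\ge L_q$. By \eqref{len} and Lemma \ref{ldrift}, $\xi(\Gamma^n_t)$ is within $2/q$ of $\xi(\Gamma^{p_n/q_n})$. Let $n\to\infty$. By Lemma \ref{linit} and the continuity of $c_\pm$, the number $\xi(\Gamma_t)$ is within $2/q$ of $\xi$. Hence $\xi(\Gamma_t)\to\xi$ as $t\to-\infty$. By \eqref{Frot}, the solution has rotation number $\xi$. \hfill$\square$

\section{Describing the Ancient Solutions to the CSF on $\Sp$}

Let $\Gamma_t$ be a solution as in item {\it ii)} of Theorem \ref{t2}. Tameness and Lemma \ref{lneck} describe its shape at very negative times. Each side of $\Gamma_t$ consists of two bulbs joined by a long thin neck. The four bulbs have bounded perimeter and area close to $\pi$, so they fill nearly all of the sphere. The two necks carry all but a bounded part of the length, and they are stacked alternately in the order given by the rotation by $\xi$.

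The arithmetic of $\xi$ affects the dynamics. The linear growth of length allowed by Theorem \ref{t2} can only occur when $\xi$ is rational.

\begin{proposition}
If the rotation number is irrational, then $\int_{\Gamma_t}k^2ds\to\infty$ and $L(t)/|t|\to\infty$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
Suppose that $\int k^2ds\le mc_0$ along a sequence of times tending to $-\infty$, for some integer $m\ge2$. At each of these times, there is an arc $I$ of length $L/m$ with $\int_Ik^2ds\le c_0$. By Lemma \ref{lgap}, $I$ winds around a great circle as a graph over the longitude. Since it is embedded, its heights over a given longitude are monotone in the number of turns.

Choose $q\ge1$ such that the distance $\eta$ from $q\xi$ to $\Z$ is at most $1/(10m)$. We have $\eta>0$, as $\xi$ is irrational. By (T2) and (T3), outside a set of bounded length, $F^q(x)$ is reached from $x$ along $2q$ ties of radius at most $\min(\delta_*,r_0/(10q))$. Take such a point $x$ in the middle third of $I$. By \eqref{Frot}, $F^q(x)$ lies in $I$, at arc length $(\eta+o(1))L$ from $x$. So the number of turns of $I$ between these two points tends to infinity. Each intermediate turn gives a strand between $x$ and $F^q(x)$, but there are only $2q-1$ such strands. This contradiction proves the first statement. The second follows from $L'=-\int k^2ds$.
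\end{proof}

\begin{remark}
The Hopf map is a Riemannian submersion from the unit sphere $\mathbb{S}^3$ onto a sphere of radius $1/2$, and its fibers are geodesics. So the preimages of the curves $\Gamma_{4t}$ of Theorem \ref{t3} are embedded tori that move by mean curvature for all $t\in\R$. Their second fundamental forms have squared norm $4k^2+2$, which is bounded. Their areas $\pi L(4t)$ tend to infinity as $t\to-\infty$.
\end{remark}

\begin{remark}
We do not claim that the rotation number determines the solution, and we expect that it does not. When $\xi$ is rational, we expect the rotating solitons of \cite{DT} to appear as limits for $t\to-\infty$, but we have not proved this. We also do not know whether Theorem \ref{t1} holds without the curvature bound.
\end{remark}

\end{document}
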